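# Measuring single-photon temporal qudits in any basis with a phase modulator and a fixed narrowband cavity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that a storage loop with a phase modulator and one fixed optical resonance gives complete control of a *d*-dimensional temporal qudit. When the spectral lines are resolved, 6*d* round trips implement any unitary exactly, and 5*d* round trips measure any basis with zero error and unit efficiency. Earlier universal electro-optic cascades filter on the order of *d*² spectral lines in total. Ours filters on the order of *d*, which we prove optimal. In the same limit, cavity loss causes no symbol errors and reduces the detection efficiency by a factor independent of *d*. With Lorentzian filters, any fixed accuracy is reached at a modulator speed nearly linear in *d*.

**OCIS codes:** (270.5585) Quantum information and processing; (060.5060) Phase modulation.

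**References and links:**

1. A. Hayat, X. Xing, A. Feizpour, and A. M. Steinberg, "Multidimensional quantum information based on single-photon temporal wavepackets," Opt. Express **20**, 29174 (2012).
2. A. Eckstein, B. Brecht, and C. Silberhorn, "A quantum pulse gate based on spectrally engineered sum frequency generation," Opt. Express **19**, 13770 (2011).
3. J. M. Lukens and P. Lougovski, "Frequency-encoded photonic qubits for scalable quantum information processing," Optica **4**, 8 (2017).
4. S. Buddhiraju, A. Dutt, M. Minkov, I. A. D. Williamson, and S. Fan, "Arbitrary linear transformations for photons in the frequency synthetic dimension," arXiv:2009.02008 (2020).
5. J. M. Lukens *et al.*, "A paradigm for universal quantum information processing with integrated acousto-optic frequency beamsplitters," arXiv:2601.06752 (2026).
6. V. Girouard and N. Quesada, "Near-optimal decomposition of unitary matrices using phase masks and the discrete Fourier transform," arXiv:2508.20010 (2025).
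7. B. Nehoran, J. Slote, and H. Yuen, "All unitaries have constant depth quantum circuits," arXiv:2609.40351 (2026).
8. OpenAI, "Polynomial-time unitary synthesis from a Boolean oracle," preprint, github.com/openai/math (2026).
9. P. A. Ivanov, E. S. Kyoseva, and N. V. Vitanov, "Engineering of arbitrary U(N) transformations by quantum Householder reflections," Phys. Rev. A **74**, 022323 (2006).
10. J.-L. Krivine, "Constantes de Grothendieck et fonctions de type positif sur les sphères," Adv. Math. **31**, 16 (1979).
11. G. Brassard, P. Høyer, M. Mosca, and A. Tapp, "Quantum amplitude amplification and estimation," Contemp. Math. **305**, 53 (2002).
12. D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, "Exponential improvement in precision for simulating sparse Hamiltonians," Proc. STOC, 283 (2014).
13. A. Dvoretzky, A. Wald, and J. Wolfowitz, "Relations among certain ranges of vector measures," Pacific J. Math. **1**, 59 (1951).
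14. J. A. Tropp, "User-friendly tail bounds for sums of random matrices," Found. Comput. Math. **12**, 389 (2012).
15. C. K. Hsueh and A. A. Sawchuk, "Computer-generated double-phase holograms," Appl. Opt. **17**, 3874 (1978).
16. J. Glückstad, "Phase contrast image synthesis," Opt. Commun. **130**, 225 (1996).
17. C. R. Hobby and J. R. Rice, "A moment problem in L₁ approximation," Proc. Amer. Math. Soc. **16**, 665 (1965).

## 1. Introduction

The temporal profile of a photon can carry a large alphabet through a single-mode fiber. Using it as quantum information requires a receiver for superpositions of the symbols. Hayat *et al.* [1] proposed a storage loop with an electro-optic modulator (EOM) and a narrowband filter, which tests one symbol per round trip. This works well for symbols of constant modulus. For a general superposition $f$ it needs amplitude modulation, and even a single projection then has efficiency $1/\max|f|^2$. That is 50% for two equal tones, as noted in [1], and $1/d$ for the basis conjugate to $d$ tones.

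Other methods avoid this loss with more elaborate optics. Quantum pulse gates use a pumped nonlinear process [2]. Quantum frequency processors alternate order $d$ modulators with programmable pulse shapers [3], and a related design uses order $d$ modulated rings with $d$ resonances each [4]. These cascades address order $d^2$ spectral lines in total, and their settings are found numerically [4,5]. Analytic alternatives use $d(d-1)/2$ acousto-optic beamsplitters [5], or $2d+5$ masks of $d$ phases separated by discrete Fourier transforms [6]. Recent unitary-synthesis algorithms need far fewer programmable layers [7,8], but allow general quantum circuits between them. To our knowledge, no earlier construction achieves arbitrary transformations in $O(d)$ passes through a filter that acts on a single line.

## 2. Temporal qudits in a reflective storage loop

Here we give such a construction. The photon wavepacket is $g(t)\psi(t)$, where $g$ is a long normalized envelope and the profile $\psi$ is periodic. We take the period as the unit of time and write $\langle v,\psi\rangle=\int_0^1\bar v\psi\,dt$. A profile is *phase-only* if $|v(t)|=1$. An *alphabet* is an orthonormal set of $d$ phase-only profiles. Examples are the linear ramps $e_j=e^{2\pi ijt}$ and periodically repeated Walsh codes.

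On trip $i$ the EOM applies $\bar v_iv_{i-1}$, where the $v_i$ are phase-only and $v_0=1$. This amounts to multiplying by $\bar v_i$ before the filter and by $v_i$ after it. For a gate, one final EOM pass supplies the last factor.

In the *resolved-line limit*, the filter is much wider than the spectrum of $g$ and much narrower than the line spacing. It then acts only on the constant Fourier component. We use two kinds of trip:

$$\text{reflection:}\quad \psi\mapsto\psi-2h\,v\langle v,\psi\rangle,\qquad\quad \text{tap:}\quad \psi\mapsto\psi-v\langle v,\psi\rangle. \tag{1}$$

A reflection is from a one-sided cavity with resonant reflection coefficient $1-2h$, so $h=1$ is the lossless case. A tap is the operation of [1], and sends the amplitude $\langle v,\psi\rangle$ to a time-tagged detector. The receiver makes all its reflections first and is then switched to the tap filter.

**Theorem 1.** *Let $\{e_j\}$ and $\{e'_k\}$ be alphabets, let $U$ be any $d\times d$ unitary, and put $f_k=\sum_jU_{jk}e_j$. In the resolved-line limit there are phase-only patterns with the following properties.*

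*(a) For $h=1$, a sequence of $6d$ reflections maps $f_k$ to $e'_k$ for every $k$.*

*(b) For any $h$ and any input $\psi$ in the span of the $e_j$, a sequence of $4d$ reflections and $d$ taps gives amplitude $\lambda(h)\langle f_k,\psi\rangle$ at the $k$th tap, where*

$$\lambda(h)=h\left[h+\frac{1-h}{\sqrt2}\right]\left[h-\frac{(1-h)^2}{2}\right]. \tag{2}$$

The error rate per symbol (ERS) is therefore zero, and the efficiency is $|\lambda(h)|^2$, with $\lambda(1)=1$. For $h=0.99$ the cavity absorbs about 4% of resonant light. The efficiency after all $4d$ reflections still exceeds 95%, in every dimension.

Any unitary is a product of about $d$ reflections and a diagonal phase, provided that the reflection vectors are unrestricted [9]. Ours must be phase-only, whereas a pulse lasting $1/d$ of the period has overlap at most $d^{-1/2}$ with any such vector. We overcome this by spreading all symbols with phase flips. The flips are correlated by the sine transformation that Krivine used for Grothendieck's inequality [10]. One step of amplitude amplification on the whole subspace [11,12] then completes the transfer.

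## 3. Correlated phase-flip scheme

Given functions $r_j,s_j$ with values $\pm1$, define the phase-only profiles

$$x_j=ir_je_j,\qquad y_j=s_je_j,\qquad u_j=(x_j+y_j)/\sqrt2. \tag{3}$$

Define $x'_k,y'_k,u'_k$ in the same way from $e'_k$ and signs $r'_k,s'_k$.

**Lemma 1.** *There are measurable signs for which the $3d$ profiles $e_j,x_j,y_j$ are orthonormal, the $3d$ primed profiles are orthonormal, and*

$$\langle e_j,u'_k\rangle=0,\qquad \langle x_j,u'_k\rangle=\langle y_j,u'_k\rangle=-\frac{U_{jk}}{2\sqrt2}. \tag{4}$$

*Proof.* We first choose random signs at each time $t$. Set

$$W_{jk}(t)=-\tfrac12e_j(t)\,U_{jk}\,\overline{e'_k(t)},\qquad 
A(t)=\begin{pmatrix}\operatorname{Re}W&\operatorname{Im}W\\-\operatorname{Im}W&\operatorname{Re}W\end{pmatrix}. \tag{5}$$

Since $2W$ is unitary, $A$ has operator norm $1/2$. Let $\Gamma_{ab}=\sin(\pi A_{ab}/2)$. The entrywise product of two matrices is a submatrix of their tensor product, so its norm is at most the product of their norms. The sine series therefore gives

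$$\|\Gamma\|\le\sinh(\pi/4)<1. \tag{6}$$

Hence there is a centered real Gaussian vector with $4d$ components and covariance $\left(\begin{smallmatrix}I&\Gamma\\ \Gamma^T&I\end{smallmatrix}\right)$. Let $(s,r,s',r')$ be its signs.

The unprimed signs are independent and unbiased, as are the primed signs. Two standard Gaussians with correlation $\rho$ have sign correlation $(2/\pi)\arcsin\rho$. The cross-correlation matrix of $(s,r)$ with $(s',r')$ is thus exactly $A$, which gives

$$\mathbb E[s_j(s'_k+ir'_k)]=\mathbb E[-ir_j(s'_k+ir'_k)]=W_{jk}. \tag{7}$$

Because $\bar e_je'_kW_{jk}=-U_{jk}/2$, all the required inner products are correct when their integrands are replaced by expectations.

To remove the randomness we use the theorem of Dvoretzky, Wald and Wolfowitz [13]. Given finitely many integrable functions $\Phi$ and a measurable probability distribution $p_\sigma(t)$ on a finite set, it provides a partition of $[0,1)$ into sets $E_\sigma$ such that $\int_{E_\sigma}\Phi=\int p_\sigma\Phi$ for every $\sigma$ and $\Phi$. Let $\sigma$ range over the sign patterns, and let $\Phi$ range over $\bar e_je_k$, $\bar e_je'_k$ and $\bar e'_je'_k$. Using pattern $\sigma$ on $E_\sigma$ makes every inner product among our profiles equal to its averaged value. ∎

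*Proof of Theorem 1.* A *sweep* consists of $d$ reflections, one for each member of an alphabet $v$. By orthonormality it acts as $I-2hP_v$, where $P_v$ projects onto the span of the alphabet. Define

$$a_j=\frac{e_j-x_j}{\sqrt2},\qquad b_j=\frac{x_j-u_j}{\sqrt{2-\sqrt2}}, \tag{8}$$

and likewise $a',b'$. These are phase-only, since $|1-ir|^2=2$ and $|ir-(s+ir)/\sqrt2|^2=2-\sqrt2$ for all signs. Lemma 1 shows that each family is orthonormal. We apply sweeps in the order

$$a,\quad b,\quad u',\quad u,\quad b',\quad a'. \tag{9}$$

Fix $k$, and put $X=\sum_jU_{jk}x_j$, $Y=\sum_jU_{jk}y_j$, $F=(X+Y)/\sqrt2$ and $F_\perp=(X-Y)/\sqrt2$. Lemma 1 and the unitarity of $U$ give

$$P_af_k=\tfrac12(f_k-X),\qquad P_bf_k=0,\qquad P_bX=\tfrac12(X-F),$$
$$P_{u'}F=-\tfrac12u'_k,\qquad P_uu'_k=-\tfrac12F,\qquad P_uF=F. \tag{10}$$

Both $P_u$ and $P_{u'}$ annihilate $f_k$ and $F_\perp$.

The first two sweeps send $f_k$ to $(1-h)f_k+h(1-h)X+h^2F$. This equals $\mu F$ plus multiples of $f_k$ and $F_\perp$, with $\mu=h^2+h(1-h)/\sqrt2$. The next two sweeps fix $f_k$ and $F_\perp$, and act on $F$ as

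$$F\;\mapsto\;F+hu'_k\;\mapsto\;(1-h)^2F+hu'_k. \tag{11}$$

For $h=1$ the state is now $u'_k$. The last two sweeps send it to $x'_k$ and then to $e'_k$, which proves (a).

For (b), replace the last two sweeps by taps with profiles $u'_1,\dots,u'_d$. These are orthonormal, so no tap changes the amplitude of a later one. By Eqs. (10) and (11), tap $l$ receives $\mu[h-(1-h)^2/2]\delta_{lk}=\lambda(h)\delta_{lk}$. Linearity completes the proof. ∎

## 4. Finite modulator speed and filter linewidth

Theorem 1 allows arbitrarily fast flips and neglects the wings of the filter. We now remove both idealizations for the ramp alphabet $e_j=e'_j=e^{2\pi ijt}$, $j=1,\dots,d$. Let

$$K(\nu)=\frac1{1+i\nu/\gamma}. \tag{12}$$

A reflection has transfer function $1-2K$. A tap transmits $K$ and returns $1-K$. Successive trips are treated as non-overlapping, so the loop is equivalent to a chain of stages.

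Following [1], we measure speed by $N=\Delta_{EOM}/\Delta_{photon}$. We define $\Delta_{EOM}$ as the largest slope of an applied phase divided by $2\pi$, and $\Delta_{photon}=\|g'\|/2\pi$ as the rms linewidth. The latter is finite for the two-sided exponential wavepacket of cavity down-conversion. Below, $\ell=\log_2(2d)$, and $C$ denotes absolute constants that may differ between occurrences.

**Theorem 2.** *Let $0<\varepsilon<1$ and $N\ge Cd\ell^8/\varepsilon^5$. The tone spacing and filter linewidth can be fixed so that, for every $U$, there are continuous phase-only patterns with the following properties.*

*(a) The $6d$-trip gate has squared norm error at most $\varepsilon$ on every normalized qudit state.*

*(b) The $5d$-trip receiver identifies each basis state correctly with probability at least $1-\varepsilon$. In particular, both its loss and its ERS are at most $\varepsilon$.*

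Adding the errors trip by trip would cost powers of $d$. We instead control all trips together through the Gram matrix of the profiles. Let $G_*$ be the Gram matrix of the $7d$ exact profiles, namely $e$ and the six alphabets in Eq. (9). Its norm is at most 7.

**Lemma 2.** *For $0<\delta<1/2$, the six alphabets can be replaced by continuous periodic phase-only profiles, with phase slopes at most $Cd\ell/\delta^3$, such that the new Gram matrix obeys $\|G-G_*\|\le C\delta$.*

*Proof.* We use the following form of the matrix Bernstein inequality [14]. If $Z_p$ are independent positive semidefinite $n\times n$ matrices with $\|Z_p\|\le\rho$ and $\|\sum_p\mathbb EZ_p\|\le R$, then

$$\Pr\Big(\Big\|\sum_p(Z_p-\mathbb EZ_p)\Big\|\ge\delta\Big)\le2n\exp\left[-\frac{\delta^2}{2\rho(R+\delta/3)}\right]. \tag{13}$$

Divide the period into $M$ equal intervals, where $M$ is an even integer of size $Cd\ell/\delta^2$ with $C$ large. On interval $p$ use constant signs, drawn independently from the distribution of Lemma 1 at time $p/M$.

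Within that interval, $\|A(t)-A(p/M)\|\le2\pi d/M$. Each profile is a ramp times an affine function of two signs. Each block of the expected Gram integrand therefore changes by a bounded combination of blocks of $A(t)-A(p/M)$, multiplied by diagonal unitaries. The expected Gram matrix is thus within $Cd/M$ of $G_*$. Each interval contributes a matrix of norm at most $7d/M$. By Eq. (13), the sampled Gram matrix is within $C\delta$ of $G_*$ with probability at least $3/4$.

Next we remove the jumps. Write each profile as $c_je_j$. During the first fraction $\delta$ of each interval, interpolate $\arg c_j$ linearly between its previous and new principal values, treating the intervals cyclically. The phase slopes are at most $2\pi(M/\delta+d)$.

At a fixed time, the factors $c_j$ within one sweep are independent and identically distributed. If their mean is $m$, then

$$\big(\mathbb E[\bar c_j\bar e_jc_ke_k]\big)_{jk}=|m|^2(\bar e_je_k)_{jk}+(1-|m|^2)I\;\preceq\;(\bar e_je_k)_{jk}+I. \tag{14}$$

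The transition windows are equally spaced and $M\ge d$, so the right side integrates over them to $2\delta I$. The even-numbered windows are mutually independent, as are the odd-numbered ones. Apply Eq. (13) to each class with $\rho=d\delta/M$ and $R=2\delta$. The windows then contribute norm at most $6\delta$ to the Gram matrix of one sweep, except with probability $4de^{-3M/(14d)}$.

The same bound holds before interpolation. With probability at least $3/4$ it holds for all six sweeps, both before and after. The norm of a positive semidefinite block matrix is at most the sum of the norms of its diagonal blocks. Interpolation therefore changes the full Gram matrix by at most $C\delta$. All the bounds hold together with probability at least $1/2$. ∎

The patterns are thus obtained by sampling Gaussian vectors, with no numerical optimization.

**Lemma 3.** *Use the profiles of Lemma 2. Let the input be $e^{2\pi i\xi t}\psi(t)$, where $\psi$ is a unit vector in the span of the ramps and $|\xi|\le\beta<1/2$. Put $\eta=\beta/\gamma+\sqrt{\gamma\ell}$. If $\ell(\eta+\delta)$ is below a suitable absolute constant, then the gate output and the vector of tapped fields differ from their ideal values, in norm over one period, by at most*

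$$C\big[\sqrt\delta+\ell(\eta+\delta)\big]. \tag{15}$$

*Proof.* Remove the common factor $e^{2\pi i\xi t}$. The operator $K$ then multiplies the $n$th Fourier coefficient by $K(n+\xi)$. Let $S$ be its principal square root, and let $\Pi$ project onto constants. With $L\le6d$ trips, define $B\phi=(\bar v_i\phi)_{i=1}^L$. The operators $S$ and $\Pi$ act on each component.

The diagonal entries $\sigma_n$ of $S-\Pi$ satisfy $|\sigma_0|\le\beta/\gamma$ and $|\sigma_n|^2\le2\gamma/|n|$ for $n\ne0$. For a unit vector $\phi$,

$$\|(S-\Pi)B\phi\|^2=\sum_n|\sigma_n|^2\sum_i|\langle v_ie^{2\pi int},\phi\rangle|^2 .$$

Each inner sum is at most $C$, because the Gram matrix is bounded. By Parseval's identity, the inner sums add up to $L$. Treating $|n|\le L$ and $|n|>L$ separately gives

$$\|(S-\Pi)B\|^2\le C(\beta/\gamma)^2+C\gamma(1+\ln L)+2\gamma\le C\eta^2. \tag{16}$$

The same bound holds for $B^\dagger(S-\Pi)$, and $\|\Pi B\|\le C$.

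Let $\psi_i$ be the profile after trip $i$, and set $w_i=S(\bar v_i\psi_{i-1})$. Let $\kappa$ be the diagonal matrix with $\kappa_i=2$ for reflections and $\kappa_i=1$ for taps. Then $\psi_i=\psi_{i-1}-\kappa_iv_iSw_i$, and hence

$$(I+T)w=SB\psi,\qquad T=\mathcal L(SBB^\dagger S)\,\kappa,\qquad \psi_L=\psi-B^\dagger S\kappa w. \tag{17}$$

Here $\mathcal L$ keeps the strictly lower triangle in the trip index. It increases norms by a factor of at most $\lceil\log_2L\rceil$. Indeed, repeated bisection splits the triangle into that many levels, each made of submatrices with disjoint rows and columns.

The ideal process obeys the same equations with $S=\Pi$ and the exact profiles. Denote its operator and solution by $T_*$ and $w_*$. The components of $w_*$ are constants. The exact profiles form at most six consecutive orthonormal groups, so $T_*$ has at most five nonzero block diagonals, all below the main one and each of norm at most 2. Thus $T_*^6=0$ and $\|T_*\|\le10$. It follows that $\|(I+T_*)^{-1}\|\le C$ and $\|w_*\|\le C$.

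On constant vectors, $\Pi BB^\dagger\Pi$ is the Gram matrix of the $v_i$. Lemma 2 and Eq. (16) therefore give $\|T-T_*\|\le C\ell(\eta+\delta)$. They also show that $SB\psi$ is within $C(\eta+\delta)$ of its ideal value. Under the smallness assumption, a Neumann series gives $\|(I+T)^{-1}\|\le C$. Subtracting the two linear equations yields

$$\|w-w_*\|\le C\ell(\eta+\delta). \tag{18}$$

The tapped fields are components of $Sw$, and $\|Sw-w_*\|\le\|w-w_*\|+C\beta/\gamma$. This proves the claim for the receiver.

For the gate, Eqs. (16)–(18) place $\psi_L$ within $C\ell(\eta+\delta)$ of $\psi-\sum_i\kappa_iw_{*i}v_i$. The difference between this function and the target is a linear combination of the $7d$ profiles, with a coefficient vector of norm at most $C$. The combination vanishes for the exact profiles. Its squared norm is therefore at most $C\|G-G_*\|\le C\delta$. ∎

*Proof of Theorem 2.* Write $g=g_0+g_1$, where $g_0$ contains the frequencies $|\xi|\le\beta$. Different values of $\xi$ occupy disjoint frequency combs $\xi+\mathbb Z$. By Plancherel's theorem, Eq. (15) also bounds the error for the input $g_0\psi$.

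For any $q$ with $q,q'\in L^2(\mathbb R)$, comparing $|q|^2$ with its mean on each unit interval gives

$$\Big|\sum_n|q(t+n)|^2-\|q\|^2\Big|\le2\|q\|\,\|q'\|. \tag{19}$$

We have $\|g_1\|\le\Delta_{photon}/\beta$ and $\|g_1'\|\le2\pi\Delta_{photon}$. Hence $\|g_1\phi\|\le3\Delta_{photon}/\beta$ for every unit periodic $\phi$. The loop does not increase norms, so $g_1$ adds at most $6\Delta_{photon}/\beta$ to the error. Equation (19) also shows that $\|g\phi\|^2$ is within $4\pi\Delta_{photon}$ of 1.

For a small absolute constant $c$, choose

$$\delta=\frac{c\varepsilon}{\ell},\qquad\gamma=\frac{c\varepsilon}{\ell^3},\qquad\beta=\frac{(c\varepsilon)^{3/2}}{\ell^4},\qquad\Delta_{photon}=\frac{(c\varepsilon)^2}{\ell^4}. \tag{20}$$

The last equation fixes the tone spacing, which is our unit of frequency. The total norm error, including normalization, is at most $C\sqrt{c\varepsilon}$. For small $c$ this proves (a).

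For (b), the field at the correct tap is within $C\sqrt{c\varepsilon}$ of a unit vector, but we need a bound on the probability outside it. The last paragraph of the proof of Lemma 3 applies equally to the field left in the receiver after the taps, whose ideal value is zero. That field and the fields at the wrong taps therefore have total squared norm at most $Cc\varepsilon\le\varepsilon$. The filters are lossless, so the correct tap has probability at least $1-\varepsilon$.

Finally, Lemma 2 requires only $\Delta_{EOM}=Cd\ell/\delta^3$. With Eq. (20), this is $N=Cd\ell^8/\varepsilon^5$. ∎

## 5. Number of round trips

We return to the resolved-line limit. A filter *addresses $m$ lines* if it multiplies all but $m$ Fourier components by a common constant. Our cavity addresses one line per trip. The next result shows that the total cannot be reduced by more than a constant factor, even with pulse shapers and unlimited modulators.

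**Theorem 3.** *For every $d\ge2$ there is a unitary on the ramp alphabet with the following property. Suppose a chain of periodic modulators, delays and filters implements it with squared norm error at most $\varepsilon<1$ on every unit input. Then the total number $\Lambda$ of addressed lines, counted over all passes, satisfies*

$$2\Lambda\ge(1-\sqrt\varepsilon)(d-1)-1. \tag{21}$$

*Proof.* Take the gate $e_j\mapsto\chi_je_j$, where $\chi_1=1$ and the ratios $\chi_{j+1}/\chi_j$ run through all $(d-1)$th roots of unity.

Each filter is a scalar plus an operator of rank at most $m$. Moving a delay past a modulator only shifts the modulation. The chain is therefore a delay times a multiplication operator, plus an operator of rank at most $\Lambda$. Its matrix on the ramps has the form

$$V_{jk}=\omega^jq_{j-k}+R_{jk},\qquad|\omega|=1,\quad\operatorname{rank}R\le\Lambda .$$

The matrix $(V_{j+1,k+1}-\omega V_{jk})_{j,k<d}$ has rank at most $2\Lambda$, since the first terms cancel. It is within $2\sqrt\varepsilon$ in operator norm of $\operatorname{diag}(\chi_{j+1}-\omega\chi_j)$. So at most $2\Lambda$ of these diagonal entries have modulus above $2\sqrt\varepsilon$. The remaining ratios lie on an arc of length $4\arcsin\sqrt\varepsilon\le2\pi\sqrt\varepsilon$, which contains at most $\sqrt\varepsilon(d-1)+1$ of them. ∎

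For small alphabets a shorter receiver is available. It combines double-phase encoding [15] and phase contrast [16] with amplitude amplification [11]. Suppose that $|f_k(t)|\sin\alpha\le1$, where $\alpha=\pi/(4n+2)$ and $n\ge1$. Put

$$z=\frac{is(t)}{\cos\alpha}\,\frac{f_k}{|f_k|}\sqrt{1-|f_k|^2\sin^2\alpha},\qquad v_\pm=z\cos\alpha\pm f_k\sin\alpha, \tag{22}$$

with $f_k/|f_k|=1$ at zeros of $f_k$. The Hobby–Rice theorem [17] provides a sign function with at most $m$ flips that is orthogonal to any $m$ given real integrable functions. With $m=2d$, we can choose $s$ so that $z$ is orthogonal to every $f_l$.

Then $z$ is a unit vector, the $v_\pm$ are phase-only, and trips using them leave all other basis states unchanged. In the real plane spanned by $z$ and $f_k$, the $v_\pm$ lie at angles $\pm\alpha$. A lossless reflection sends an angle $\theta$ to $\pm2\alpha-\theta$ modulo $\pi$. After $n$ alternating reflections, starting with $v_+$, the initial angle $\pi/2$ becomes $(-1)^n(\pi/2-2n\alpha)=(-1)^n\alpha$. One tap now extracts the symbol completely.

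For $n=1,2,3$ this covers peak powers $\max|f_k|^2$ up to 4, 10.4 and 20.1. Since $|f_k|^2\le d$, every basis can be measured exactly in $2d$ trips for $d\le4$, in $3d$ trips for $d\le10$, and in $4d$ trips for $d\le20$. In particular, one extra trip per symbol removes the 50% loss for the two-tone superpositions of [1]. For large $d$ this method needs up to order $d^{3/2}$ trips, and Theorem 1 is the better choice.

## 6. Conclusions

We have shown that phase modulation and a fixed single-line resonance suffice for every unitary and every projective basis measurement on a temporal qudit, in a number of round trips linear in its dimension. This removes the basis-dependent loss of the storage-loop receiver. It also lowers the total number of filtered lines in a universal cascade from order $d^2$ to the optimal order $d$, with explicit patterns and a nearly linear modulator speed.

The constants and exponents have not been optimized, and Theorem 2 gives no performance guarantee at a moderate speed such as $N=100$. Equation (2) accounts for loss in the reflecting cavity, but insertion loss elsewhere in the loop still accumulates on every trip. The lower bound concerns cascades and does not cover modulators placed inside resonators. The best constant in the number of trips remains open.
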